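\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[A short proof of the Wang--Zhang theorem]
{A short proof of the Wang--Zhang theorem on one-relator groups with a commutator relator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_m=\langle a,t\mid [t,a[a,t]^{-m}]\rangle$. Answering questions of Baumslag, Wang and Zhang showed that $G_m$ retracts onto $\BS(m,m+1)$, that $G_2$ is neither Hopfian nor residually finite, and that $G_1$ is not automatic. In this note, we obtain the negative assertions from a single computation with two permutations of $\Q\times\Z$. It replaces Britton's lemma, Gersten's lower bound for the Dehn functions of Baumslag-Solitar groups, and the theorem on Dehn functions of retracts. The only theorem we quote in the proof is the quadratic isoperimetric inequality for automatic groups.
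\end{abstract}

\maketitle

\section{Introduction}

The Baumslag-Solitar groups are the basic source of counterexamples among one-relator groups. Baumslag and Solitar \cite{BS62} found that $\BS(2,3)$ is not Hopfian. Gersten \cite[Theorem B]{Ge92} showed that $\BS(p,q)$ satisfies no polynomial isoperimetric inequality when $|p|\neq|q|$, so that it is not automatic. The relators of these groups lie outside the commutator subgroup, and Baumslag asked what happens inside it.

\begin{ques}[{\cite[OR7, OR8]{BMS99}}]\label{ques:B}
Suppose that the relator of a finitely generated one-relator group is a product of commutators, or even a single commutator. Must the group be (a) Hopfian, (b) residually finite, (c) automatic?
\end{ques}

For products of commutators, the negative answers to (b) and (c) are credited to Olshanskii; see \cite{BMS99,WZ26}. Wang and Zhang \cite{WZ26} settled the remaining cases with the groups $G_m$ below; see also \cite[Theorem 8.5]{KM26}. For (a) and (b), their proof uses Britton's lemma \cite{Br63} and a theorem of Mal'cev \cite{Ma40}. For (c), it combines Gersten's theorem, the comparison of the Dehn functions of a group and its retract \cite[Corollary 2]{BMS93}, and the quadratic isoperimetric inequality for automatic groups. The proof in this note keeps only the last of these five results. It needs no normal forms and no van Kampen diagrams.

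A group is \emph{Hopfian} if each epimorphism onto itself has trivial kernel, and \emph{residually finite} if each nontrivial element survives in some finite quotient. For automatic groups we follow \cite[Section 2.3]{Ep92}.

\begin{defn}
A group $G$ is \emph{automatic} if some regular language $L$ over a finite set $A$ of semigroup generators maps onto $G$ and has the following property: for each $x\in A\cup\{1\}$, the pairs $(u,v)\in L\times L$ with $ux=v$ in $G$ are recognized by a finite automaton reading $u$ and $v$ synchronously.
\end{defn}

\noindent\textbf{Notations.} We write $[x,y]=x^{-1}y^{-1}xy$ and $\BS(p,q)=\langle c,t\mid t^{-1}c^pt=c^q\rangle$. The length of a word $w$ is $|w|$. If $w$ is trivial in the group presented by $\mathcal P$, then $\Area_{\mathcal P}(w)$ is the least $N$ such that $w$ is freely equal to a product of $N$ conjugates of relators of $\mathcal P$ or their inverses.

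\medskip
We prove the main theorem of \cite{WZ26} in the following form. Item (2) is stated there for $m=2$.

\begin{thm}\label{thm:main}
Let $G_m=\langle a,t\mid [t,a[a,t]^{-m}]\rangle$, where $m\geq1$.
\begin{enumerate}
\item $\BS(m,m+1)$ is a retract of $G_m$.
\item For $m\geq2$, the group $G_m$ is neither Hopfian nor residually finite.
\item $G_1$ admits no automatic structure.
\end{enumerate}
\end{thm}

Since the relator of $G_m$ is a commutator, this gives:

\begin{cor}[\cite{WZ26}]
Every part of Question~\ref{ques:B} has a negative answer.
\end{cor}

In Sect.~\ref{sect:Gm}, we choose generators for which the retraction is evident, and let them permute $\Q\times\Z$ so that each relator moves each point vertically by $0$ or $m$. We then follow the origin along a word $w_n$ of length $4n+4$. If $m\geq2$, the origin moves by $1$, so the word is nontrivial; this gives item (2) in Sect.~\ref{sect:Hopf}. If $m=1$, it moves by $2^n-1$, so the word has exponential area; this gives item (3) in Sect.~\ref{sect:aut}. Sect.~\ref{sect:end} collects the results.

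Several ingredients are borrowed. The retraction and the endomorphism of $G_2$ are those of \cite{WZ26} written in new generators, and the endomorphism goes back to \cite{BS62}. The words $w_n$ are the usual test words for $\BS(1,2)$ (cf.\ \cite[Section 7.4]{Ep92}), and the argument on finite quotients is classical. Bounding area from below by evaluating a word in an extension, or against a bounded cocycle, is a known method; see \cite{BMS93}, \cite[Section 2]{KR10} and \cite{Ge98}. What we add is the particular action \eqref{eq:action}, a modification of the standard affine action on $\Q$, which detects nontriviality and area at once.

\section{The group $G_m$, its retract and two permutations}\label{sect:Gm}

Adjoin the generators $c=[a,t]$ and $b=ac^{-m}$ to $G_m$, and eliminate $a=bc^m$. The relations become
$$[t,b]=1,\qquad c=[bc^m,t]=c^{-m}(b^{-1}t^{-1}b)c^mt.$$
Given the first, the second is equivalent to $t^{-1}c^mt=c^{m+1}$. Hence $G_m$ has the presentation
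\begin{equation}\label{eq:Pm}
\mathcal P_m=\langle b,c,t\mid [t,b],\ r\rangle,\qquad r=c^mtc^{-(m+1)}t^{-1}.
\end{equation}

\begin{prop}\label{prop:retract}
$\BS(m,m+1)$ is a retract of $G_m$.
\end{prop}

\begin{proof}
By \eqref{eq:Pm}, killing $b$ defines a homomorphism $G_m\to\BS(m,m+1)$. It is a left inverse of the homomorphism $\BS(m,m+1)\to G_m$ given by $c\mapsto c$, $t\mapsto t$.
\end{proof}

Put $\lambda=(m+1)/m$. For $x\in\Q$, let $\psi(x)=x$ if $x$ is an integer, and $\psi(x)=0$ otherwise. Let the \emph{free} group on $b,c,t$ act on $\Q\times\Z$ from the right, with $b$ acting trivially and
\begin{equation}\label{eq:action}
(x,y)\cdot c=(x+1,\,y),\qquad (x,y)\cdot t=(\lambda x,\,y+\psi(x)).
\end{equation}
Both maps are bijections, and $(x,y)\cdot t^{-1}=(x/\lambda,\,y-\psi(x/\lambda))$.

\begin{lem}\label{lem:shift}
If a word $w$ in $b,c,t$ is trivial in $G_m$, then $(0,0)\cdot w=(0,km)$ for an integer $k$ with $|k|\leq\Area_{\mathcal P_m}(w)$.
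\end{lem}

\begin{proof}
The relator $[t,b]$ acts trivially. Since $\lambda(x+m)-(m+1)=\lambda x$, we have
$$(x,y)\cdot r=(x,\ y+\psi(x+m)-\psi(x)),$$
and $\psi(x+m)-\psi(x)$ is $m$ if $x\in\Z$ and $0$ otherwise. The action commutes with all vertical translations $(x,y)\mapsto(x,y+e)$. So if $r^{\pm1}$ moves a point $P\cdot u$ vertically by $e$, then $ur^{\pm1}u^{-1}$ moves $P$ vertically by $e$. Thus every conjugate of a relator or its inverse moves each point vertically by $0$ or $\pm m$. The word $w$ is a product of $\Area_{\mathcal P_m}(w)$ such conjugates.
\end{proof}

For $n\geq1$, consider the word of length $4n+4$
$$w_n=(t^{-n}ct^n)\,c\,(t^{-n}c^{-1}t^n)\,c^{-1}.$$
It is trivial in a group exactly when $t^{-n}ct^n$ commutes with $c$ there.

\begin{lem}\label{lem:orbit}
We have $(0,0)\cdot w_n=(0,s_n)$, where $s_n=\psi(1)+\psi(\lambda)+\dots+\psi(\lambda^{n-1})$.
\end{lem}

\begin{proof}
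The origin travels as follows:
$$(0,0)\xrightarrow{t^{-n}c}(1,0)\xrightarrow{t^nc}(\lambda^n+1,s_n)
\xrightarrow{t^{-n}c^{-1}}(\lambda^{-n},s_n)\xrightarrow{t^nc^{-1}}(0,s_n).$$
The first two arrows are immediate from \eqref{eq:action}. Along the last two, $\psi$ is evaluated only at the numbers
$$\frac{\lambda^n+1}{\lambda^j}=\frac{(m+1)^n+m^n}{(m+1)^j\,m^{n-j}}
\qquad\text{and}\qquad
\frac1{\lambda^j}=\frac{m^j}{(m+1)^j}\qquad(1\leq j\leq n).$$
Here $m+1$ divides each denominator and is coprime to each numerator. So none of these numbers is an integer, and the second coordinate stays equal to $s_n$.
\end{proof}

\section{Non-Hopficity and non-residual finiteness for $m\geq2$}\label{sect:Hopf}

\begin{prop}\label{prop:Hopf}
For $m\geq2$, the group $G_m$ is neither Hopfian nor residually finite.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:orbit}, $(0,0)\cdot w_1=(0,1)$. As $m$ does not divide $1$, Lemma~\ref{lem:shift} shows that $w_1\neq1$ in $G_m$.

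The $m$-th power of the relation $t^{-1}c^mt=c^{m+1}$ is the same relation with $c^m$ in place of $c$. So by \eqref{eq:Pm}, there is an endomorphism $\Phi$ of $G_m$ that fixes $b,t$ and sends $c$ to $c^m$. Since $\Phi(t^{-1}ct)=c^{m+1}$, we get
$$\Phi(t^{-1}ctc^{-1})=c\qquad\text{and}\qquad\Phi(w_1)=1.$$
Hence $\Phi$ is onto and has nontrivial kernel.

In a finite quotient of $G_m$, the conjugate elements $c^m$ and $c^{m+1}$ have the same order, so they generate the same subgroup of the finite cyclic group $\langle c\rangle$. Then $c=c^{m+1}c^{-m}$ is a power of $c^m$, and so $t^{-1}ct$ is a power of $c$. Thus $w_1$ dies in every finite quotient.
\end{proof}

\section{Non-automaticity for $m=1$}\label{sect:aut}

We need one general fact about automatic groups.

\begin{thm}[{\cite[Theorem 2.3.12]{Ep92}}]\label{thm:quadratic}
For each finite presentation $\mathcal P$ of an automatic group, there is a constant $C$ such that $\Area_{\mathcal P}(w)\leq C|w|^2$ whenever the word $w$ is trivial in the group.
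\end{thm}

\begin{prop}\label{prop:aut}
$G_1$ admits no automatic structure.
\end{prop}

\begin{proof}
In $G_1$ we have $t^{-n}ct^n=c^{2^n}$, so $w_n$ is trivial. Since $\lambda=2$, Lemmas~\ref{lem:shift} and~\ref{lem:orbit} give
$$\Area_{\mathcal P_1}(w_n)\geq s_n=1+2+\dots+2^{n-1}=2^n-1.$$
As $|w_n|=4n+4$, no constant $C$ as in Theorem~\ref{thm:quadratic} exists.
\end{proof}

\section{Proof of the main theorem and a further question}\label{sect:end}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Items (1), (2) and (3) are Propositions~\ref{prop:retract}, \ref{prop:Hopf} and \ref{prop:aut}, in that order.
\end{proof}

Wang and Zhang close their paper with the following variant of Question~\ref{ques:B}.

\begin{ques}[\cite{WZ26}]
Do the three properties hold for a finitely generated one-relator group whose relator is a commutator and which has no Baumslag-Solitar subgroup?
\end{ques}

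Our method says nothing about this, because \eqref{eq:action} is built on a Baumslag-Solitar relation. Two recent preprints \cite{OA26a,OA26b} announce that finitely generated one-relator groups with no Baumslag-Solitar subgroup are hyperbolic and virtually compact special, which would give an affirmative answer. We have not checked their proofs, and nothing above depends on them.

\end{document}
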